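\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\vep}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\Ne}{\nabla_{\!\varepsilon}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fR}{\mathfrak R}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

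\title[Inviscid limits with degenerating deformation gradient]
{Vanishing viscosity limits and boundary layers of compressible viscoelastic equations with degenerating deformation gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the three-dimensional compressible viscoelastic equations in a half space with the no-slip boundary condition. A non-degenerate deformation gradient is known to suppress the boundary layer in the inviscid limit, but the known estimates break down as it degenerates. We let its transversal column have an arbitrary size $k\in[0,1]$, and prove that solutions exist on a time interval independent of both $k$ and the viscosity $\vep$, with uniform estimates of finite Sobolev order. The data may be large and may contain a boundary layer of amplitude one, provided that the velocity varies across the layer by less than the speed of the tangential shear waves. We then identify the limit $\vep\to0$ in every regime. If $k$ stays away from zero, no layer forms. If $k\to0$, at any rate, the limit satisfies only the impermeability condition, and a Prandtl expansion with layer thickness $\sqrt{\vep+k^2}$ holds in the uniform norm. The layer is viscous, viscoelastic or purely elastic according to the limit of $\vep/k^2$. An example with fixed smooth data shows that this layer does form.
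\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in the Eulerian coordinates}
Let $\Omega=\Sigma\times(0,\infty)$, where $\Sigma=\mathbb R^2$ or $\mathbb T^2$, with points $(x,z)$ and wall $\Gamma=\{z=0\}$. The density $\rho$, velocity $v$ and deformation gradient $F$ of a compressible neo-Hookean viscoelastic fluid obey
\begin{equation}\label{euler}
\begin{cases}
\D_t\rho+\Div(\rho v)=0,\\
\D_t(\rho v)+\Div(\rho v\otimes v)+\nabla p-\mu\vep\Delta v-(\mu+\lambda)\vep\nabla\Div v=\Div(\rho FF^\top),\\
\D_tF+v\cdot\nabla F=\nabla v\,F,\\
v=0\quad\text{on }\Gamma.
\end{cases}
\end{equation}
Here $p=\rho^\gamma$ with $\gamma>1$, $\mu>0$, $2\mu+3\lambda>0$ and $0<\vep\le1$. The initial data consist of a velocity $v^\ini$ and a diffeomorphism $\eta^\ini$ of $\overline\Omega$, which determines the other unknowns by
\begin{equation}\label{data}
F^\ini\circ\eta^\ini=\nabla\eta^\ini\operatorname{diag}(1,1,k),\qquad
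(\rho^\ini\circ\eta^\ini)\det\nabla\eta^\ini=1,\qquad 0\le k\le1 .
\end{equation}
If $\eta$ is the flow map of $v$ issued from $\eta^\ini$, these relations hold for all times. In particular $\rho\det F=k$, so $k$ measures the degeneracy of $F$. The elastic force per unit mass is $\D_1^2\eta+\D_2^2\eta+k^2\D_3^2\eta$, and $k$ is the speed at which shear waves leave the wall.

For $k=1$, Gu, Wang and Xie \cite{GWX} proved that the limit $\vep\to0$ produces no strong boundary layer, and that the inviscid solution inherits the condition $v=0$. For $k=0$ the inviscid system can carry only the condition $v_3=0$, just like the Euler equations. We ask how much non-degeneracy is needed to suppress the layer, and whether the inviscid limit survives in finite regularity once the layer is present. Our answer is a single estimate, uniform on the whole range $(\vep,k)\in(0,1]\times[0,1]$.

\subsection{Reformulation in semi-Lagrangian coordinates}
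In a boundary layer the horizontal displacement has a large gradient, so the Lagrangian coordinates are badly distorted. We therefore keep the Eulerian variable $x$, and use only the third Lagrangian label $\zeta$. Write $F_1,F_2,F_3$ for the columns of $F$, and put $F_0=v$. Let $b_i\in\mathbb R^2$ be the horizontal part of $F_i$, let $u=b_0$, and let $b$ be the $2\times2$ matrix with columns $b_1,b_2$. We assume that $\det b$ has a positive lower bound initially. As long as this persists, the material surfaces $\zeta=\text{const}$ are graphs:
\[
\eta(t,\phi(t,x,\zeta),\zeta)=(x,h(t,x,\zeta)).
\]
From now on all unknowns are functions of $(t,x,\zeta)$. With $J=\D_\zeta h$ and $N=(-\nabla_xh,1)$, the Eulerian gradient becomes $\nabla^h=(\nabla_x,0)+NJ^{-1}\D_\zeta$. The Lagrangian derivatives $\D_t,\D_1,\D_2,k\D_3$ become
\[
B_0=D=\D_t+u\cdot\nabla_x,\qquad B_j=b_j\cdot\nabla_x\quad(j=1,2),\qquad B_3=b_3\cdot\nabla_x+k\D_\zeta .
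\]
They commute and preserve the mass measure. Hence, for $0\le i,j\le3$,
\begin{equation}\label{kin}
F_i=B_i(x,h),\quad B_iF_j=B_jF_i,\quad \varrho:=\rho J=\frac1{\det b},\quad B_i\varrho+\varrho\Div_xb_i=0,\quad h|_\Gamma=0 .
\end{equation}
Set $\sigma=\log\rho$, $c^2=p'(\rho)$, $q=\int_1^\rho p'(s)s^{-1}ds$, $\mu'=2\mu+\lambda$, and
\[
\cQ=\sqrt\vep\,\big(\sqrt\mu\,\curl^h,\ \sqrt{\mu'}\,\Div^h\big).
\]
Let $\cQ^*$ be the formal adjoint of $\cQ$ for the product $(f,g)=\int_\Omega f\cdot g\,J\,dx\,d\zeta$. The momentum equation reads
\begin{equation}\label{mom}
Dv-\sum_{j=1}^3B_jF_j+\nabla^hq+\rho^{-1}\cQ^*\cQ v=0 .
\end{equation}

We briefly recall earlier work. For the Navier--Stokes equations with the no-slip condition, the inviscid limit is known for analytic data \cite{SC}, for vorticity supported away from the wall \cite{Mae}, and for Gevrey perturbations of concave shear layers \cite{GMM}. In Sobolev spaces the Prandtl expansion can be unstable \cite{Gre}. The suppression of the layer by elasticity was found by Wang and Xie \cite{WX} in two dimensions and extended in \cite{GWX}; a transversal magnetic field has a similar effect \cite{CLX}. The proof in \cite{GWX} recovers the normal derivatives by inverting a matrix whose smallest eigenvalue is of order $k^2$ in our setting, so it gives no information as $k\to0$.

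At the other extreme, Li, Wang, Xie and Zhang \cite{LWXZ} recently studied the two-dimensional incompressible boundary layer equations with $\det F\equiv0$. They proved well-posedness when the tangential part of $F$ is non-degenerate, and linear ill-posedness for certain profiles where it vanishes. See \cite{LWXY} for non-resistive MHD, and \cite{RW} for purely elastic layers. These papers concern the layer equations, and not the limit itself. Prandtl expansions have been justified in Sobolev spaces for two-dimensional MHD with a tangential field, when the resistivity is comparable to the viscosity \cite{LXY,LX}. In \eqref{euler}, by contrast, $F$ has no diffusion. We know of no published result that justifies a strong boundary layer for \eqref{euler} in finite regularity, or that is uniform in the degeneracy of $F$.

\subsection{Main results}
The thickness of the layer and the rescaled quantities are
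\[
\ell=\sqrt{\vep+k^2},\qquad Z=\zeta/\ell,\qquad \D_Z=\ell\D_\zeta,\qquad \vep'=\vep/\ell^2,\qquad k'=k/\ell ,
\]
so that $\vep'+k'^2=1$. We write $\D=(\D_t,\D_{x_1},\D_{x_2})$ for the tangential derivatives, $\nabla=(\nabla_x,\D_\zeta)$, and $\Ne=\sqrt\vep\,\nabla$. The unknowns are grouped as
\[
U=(v,F_1,F_2),\qquad \hat U=(U,\sigma),\qquad W=(\hat U,F_3).
\]
The norm of $L^2(\Omega)$ is $\|\cdot\|$, and
\[
|f|_j^2(t,\zeta)=\sum_{|\beta|\le j}\|\D^\beta f(t,\cdot,\zeta)\|_{L^2(\Sigma)}^2,\qquad
\|f\|_j^2=\int_0^\infty|f|_j^2\,d\zeta,\qquad
|f|_{j,\infty}=\sum_{|\beta|\le j}\|\D^\beta f\|_{L^\infty(\Omega)} .
\]
In $|W|_j$ and $\|W\|_j$, the equilibrium $v=0$, $\sigma=0$, $F=\operatorname{diag}(1,1,k)$ is always subtracted. Fix an even integer $m\ge34$, let $n=m/2+3$, and define
\[
\Lambda(t)=|W|_{n,\infty}+|\D_ZW|_{n,\infty}+|\D_Z^2U|_{n,\infty}+|\D_\zeta\sigma|_{n,\infty}+\|1/\det b\|_{L^\infty}.
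\]
We have not tried to optimize $m$.

The data may depend on $\vep$ and $k$. We assume that $\eta^\ini-\mathrm{id}$ and $v^\ini$ belong to $H^\infty(\Omega)$, and that the time derivatives computed from the equations satisfy $\D_t^jv|_{t=0}=0$ on $\Gamma$ for all $j$. Only the following two hypotheses are quantitative. The first is that, at $t=0$,
\begin{equation}\label{H1}
\|1/\det b\|_{L^\infty}+\big\|\,|W|_{m+1}+|\D_ZW|_{m+1}+|\D_Z^2U|_{m+1}+|\D_\zeta\sigma|_{m+1}\big\|_{L^2\cap L^\infty(\mathbb R_+)}\le M_0 .
\end{equation}
The second is that there is a field $V:\Omega\to\mathbb R^2$ with $V|_\Gamma=0$ and $\|V\|_{W^{1,\infty}}\le M_0$ such that
\begin{equation}\label{H2}
a=(a_1,a_2):=b^{-1}(u-V)\quad\text{satisfies}\quad |a|\le1-\delta\quad\text{at }t=0 .
\end{equation}
Shear waves travel along the material surfaces in the direction $\omega$ with speed $|b^\top\omega|$. So \eqref{H2} says that the rapidly varying part $u-V$ of the velocity is slower than these waves. It is no restriction if $u$ is initially Lipschitz uniformly in $\vep$ and $k$, since one can then take $V=u|_{t=0}$.

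\begin{theorem}\label{T1}
For all $M_0>0$ and $0<\delta<1$ there are $T_0,C_1>0$, independent of $(\vep,k)\in(0,1]\times[0,1]$, with the following property. If the data satisfy \eqref{H1} and \eqref{H2}, then \eqref{euler}--\eqref{data} has a unique smooth solution on $[0,T_0]$. It satisfies $|a|\le1-\delta/2$ and
\[
\sup_{[0,T_0]}\big(\Lambda+\|W\|_m\big)+\int_0^{T_0}\big(\vep\|\nabla v\|_m^2+\|\D_\zeta\sigma\|_{m-1}^2\big)dt\le C_1 .
\]
\end{theorem}

\begin{rmk}\label{examples}
The hypotheses hold, uniformly in $\vep$ and $k$, for any fixed data with $\inf\det b>0$ such that $\eta^\ini-\mathrm{id}$ and $v^\ini$ vanish to infinite order on $\Gamma$, whatever their size. Indeed, the time derivatives at $t=0$ are then polynomials in $(\vep,k)$ with smooth coefficients that vanish on $\Gamma$.

Layers of amplitude one are also allowed. If $\Sigma=\mathbb T^2$ and $\eta^\ini=\mathrm{id}$, one may add to such a velocity the horizontal field $\bar u\,\Theta(\zeta/\ell)\,\theta(\zeta)$. Here $|\bar u|<1$, the smooth functions $\Theta,\theta$ take values in $[0,1]$, $\theta$ has compact support, and $\Theta$ equals $0$ near $0$ and $1$ near $\infty$. The added field alone evolves by $f_{tt}=k^2f_{\zeta\zeta}+\mu\vep f_{t\zeta\zeta}$. Every interaction term contains a factor that is $O(\ell^r)$, for all $r$, on the support of $\Theta'(\zeta/\ell)$.
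\end{rmk}

The \emph{inviscid problem} is \eqref{kin}--\eqref{mom} with $\vep=0$. When $k>0$ we add the condition $v|_\Gamma=0$. When $k=0$ we take $F_3=0$, and the only boundary condition is $v_3|_\Gamma=0$, which is contained in \eqref{kin}. We call a solution \emph{admissible} if $1/\det b$ is bounded and if $W$ (minus the equilibrium), $\D W$, $k\D_\zeta W$ and $\D_\zeta\sigma$ belong to $L^2\cap L^\infty((0,T_0)\times\Omega)$.

\begin{theorem}\label{T2}
Consider a sequence of solutions given by Theorem \ref{T1}, with fixed $M_0$ and $\delta$, along which $\vep\to0$, $k\to k_0$ and $\vep'\to\vartheta\in[0,1]$. All limits below are locally uniform, up to the wall.

{\rm(i)} Suppose that $k_0>0$ and that $W|_{t=0}$ converges. Then $W$ converges on $[0,T_0]$ to the unique admissible solution of the inviscid problem with $k=k_0$ and the limiting data.

{\rm(ii)} Suppose that $k_0=0$ and that
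\[
W(0,x,\zeta)-W^{e,\ini}(x,\zeta)-W^{b,\ini}(x,\zeta/\ell)\to0,
\]
where both profiles are continuous, $F_3^{e,\ini}=0$, and $W^{b,\ini}\to0$ as $Z\to\infty$. Then, on $[0,T_0]$,
\begin{equation}\label{expansion}
W(t,x,\zeta)-W^e(t,x,\zeta)-W^b(t,x,\zeta/\ell)\to0 .
\end{equation}
Here $W^e$ is continuous, and is the unique admissible solution of the inviscid problem with $k=0$ and data $W^{e,\ini}$. The profile $W^b$ has only horizontal components, has initial value $W^{b,\ini}$, and tends to $0$ as $Z\to\infty$. The horizontal components of $W^p=W^e|_\Gamma+W^b$ solve
\begin{equation}\label{prandtl}
\begin{cases}
Du-\sum_{j=1}^3B_jb_j+\nabla_xq^e|_\Gamma=\vartheta\mu\,\rho^e|_\Gamma\det b\;\D_Z(\det b\,\D_Zu),\\
Db_j=B_ju\quad(j=1,2,3),\qquad u|_{Z=0}=0,
\end{cases}
\end{equation}
where now $B_3=b_3\cdot\nabla_x+\sqrt{1-\vartheta}\,\D_Z$. This solution is unique among bounded Lipschitz solutions with $\D_Z^2u$ and $1/\det b$ bounded.
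\end{theorem}

\begin{rmk}
For $\vartheta=1$ and $b_3=0$, \eqref{prandtl} is a three-dimensional compressible analogue of the Prandtl system of \cite{LWXZ}. For $0<\vartheta<1$, viscosity and elasticity both transmit stress across the layer. For $\vartheta=0$ the layer is purely elastic and has thickness $k\gg\sqrt\vep$. In that case, written for the horizontal position $X$ in Lagrangian variables, \eqref{prandtl} is the semilinear wave equation
\[
\D_t^2X-\D_1^2X-\D_2^2X-\D_Z^2X=-(\nabla_xq^e)(t,X,0).
\]
In all cases the Eulerian layer variable is recovered from $h(t,x,\ell Z)/\ell\to\int_0^Z(\rho^e|_\Gamma\det b^p)^{-1}dZ'$.
\end{rmk}

The last theorem shows that the scale $\ell$ is sharp. It also shows that no relation between $k\to0$ and $\vep\to0$ can prevent the layer, even though $F$ is invertible for every $k>0$.

\begin{theorem}\label{T3}
Let $\Sigma=\mathbb T^2$ and $\eta^\ini=\mathrm{id}$. There is $v^\ini\in C_c^\infty(\Omega)$, independent of $\vep$ and $k$, for which $u^e$ does not vanish identically on $[0,T_0]\times\Gamma$ and, for all sufficiently small $\vep$ and $k$,
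\[
\frac{C^{-1}}{\sqrt{\vep+k^2}}\le\sup_{[0,T_0]\times\Omega}|\nabla v|\le\frac{C}{\sqrt{\vep+k^2}} .
\]
\end{theorem}

\begin{rmk}
Part (i) of Theorem \ref{T2} is the regime of \cite{GWX}, where less regularity and more general initial densities are allowed. The new statements are the uniformity in Theorem \ref{T1}, part (ii) of Theorem \ref{T2}, and Theorem \ref{T3}. The tangential columns $F_1,F_2$ must remain non-degenerate, so the inviscid limit for the Navier--Stokes equations is not covered. We do not prove a rate in \eqref{expansion}.
\end{rmk}

\subsection{Comments on the main results and strategies of the proofs}
The proof does not use approximate solutions. It rests on three estimates, in which a dot denotes a tangential derivative of top order.

First, the usual multiplier $\dot v$ leaves the term $\int\dot q\,\D_\zeta u\cdot\nabla_x\dot h$. This term has size $\ell^{-1}$ and carries the Kelvin--Helmholtz instability of the layer. The multiplier $\dot v-a_1\dot F_1-a_2\dot F_2$ replaces $\D_\zeta u$ by the bounded quantity $\D_\zeta V$, and its energy is positive when $|a|<1$. Multipliers of this kind go back to Frieman and Rotenberg \cite{FR} and to Trakhinin's secondary symmetrization for current-vortex sheets \cite{Tr}. The use of a transported quantity as the normal variable appears for layer equations in \cite{LWXY,LWXZ}.

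Second, this multiplier spoils the viscous term. It creates $\vep\int a_j\nabla\dot v:\nabla\dot F_j$, and $F$ is not dissipated. We recover a dissipation of $\dot F$ by also testing with the viscous operator applied to the displacement, in the spirit of the compensating functions of \cite{SK} and the entropy of \cite{BD}. This second multiplier has to be cut off at distance $\ell$ from the wall, which is harmless because $a$ vanishes there. With the relative weight $1/2$, the sum of the two identities is coercive in the whole range $|a|<1$.

Third, $L^2$ norms do not see a thin layer. We obtain pointwise bounds from energy estimates on strips of width $\ell$. On that scale the pressure varies slowly and acts as a source. The normal derivatives then follow from relaxation equations that extend the structure found in \cite{GWX} and are uniform between the parabolic and the hyperbolic regime.

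Section 2 collects identities and basic lemmas. Section 3 contains the uniform estimates, and Section 4 the proofs of the theorems.

\section{Preliminaries}

We write $\cA$ for any smooth, possibly tensor-valued, function of $W$ and $k$ defined where $\det b>0$, and $\cA_+$ for a positive scalar one. Products stand for contractions, and $Y'$ is the horizontal part of a vector $Y$.

\subsection{Geometric identities}
By \eqref{kin},
\[
v\cdot N=\D_th,\qquad F_1\cdot N=F_2\cdot N=0,\qquad F_3\cdot N=kJ .
\]
Moreover $B_0\phi=B_3\phi=0$ and $B_j\phi=e_j$ for $j=1,2$, so $\nabla_x\phi=b^{-1}$ and $\D_t\phi=-b^{-1}u$. Thus $U$ and $\D(\phi,h)$ are smooth functions of each other, and $J$ is a smooth function of $\hat U$. We shall use
\begin{gather}
J\Div^hY=\Div_x(JY')+\D_\zeta(Y\cdot N),\qquad B_iJ+J(\Div_xb_i+c^{-2}B_iq)=0,\label{div}\\
k\D_\zeta F_i=B_iF_3-b_3\cdot\nabla_xF_i\qquad(i=0,1,2).\label{trade}
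\end{gather}

\begin{lemma}\label{structure}
Let $\cY=(\nabla_x\sigma,\D^2h)$ and $\kappa=\mu|N|^2/J$. Then
\begin{gather}
\vep D\D_\zeta\sigma+\cA_+\D_\zeta\sigma=\cA\cY+k\cA\nabla_xW+\sqrt\vep\,\big(\cA\nabla_x\Ne v+\cA\nabla_xW\,\Ne v\big),\label{sigma}\\
Dv-\sum_{j=1}^3B_jF_j-\vep'\varrho^{-1}\D_Z(\kappa\,\D_Zv)=\cS,\qquad
\cS=-\nabla^hq+\ell\cR=\cA\cY+\ell\cR .\label{layer}
\end{gather}
Here each $\cR$ is a linear combination, with bounded constant coefficients, of terms $\cA\,\D W$, $\cA\,\D\Ne\hat U$ and $\cA\,\D W\,\Ne\hat U$.
\end{lemma}

\begin{proof}
Multiply \eqref{mom} by $N$. We have
\[
N\cdot B_iF_i=B_i(F_i\cdot N)+b_i\cdot B_i\nabla_xh .
\]
For $i\le2$ this is $\cA\D^2h$. For $i=3$ it equals $-k^2J\D_\zeta\sigma+\cA\D^2h+k\cA\nabla_xW$, by \eqref{div}. Next,
\[
N\cdot\nabla^hq=c^2\big(|N|^2J^{-1}\D_\zeta\sigma-\nabla_xh\cdot\nabla_x\sigma\big).
\]
The operator $N\cdot\curl^h$ contains only $x$-derivatives, and $\Div^hv=-D\sigma$. Hence $N\cdot\cQ^*\cQ v$ equals $\mu'\vep|N|^2J^{-1}D\D_\zeta\sigma$ plus terms like the last two in \eqref{sigma}. This proves \eqref{sigma}, with $\cA_+=\rho(c^2+k^2J^2|N|^{-2})/\mu'$.

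Since $\vep D\D_\zeta\sigma=\ell\cR$, it follows that $\D_\zeta\sigma$ and $\nabla^hq$ have the form $\cA\cY+\ell\cR$. Finally $\vep\nabla^h\Div^hv=-\vep\nabla^hD\sigma=\ell\cR$, and
\[
\vep J\Delta^hv-\vep\D_\zeta(|N|^2J^{-1}\D_\zeta v)=\vep\Div_x(J\nabla_xv-\nabla_xh\,\D_\zeta v)-\vep\D_\zeta(\nabla_xh\cdot\nabla_xv)=\ell\cR .
\]
This gives \eqref{layer}.
\end{proof}

\subsection{Products and commutators}
By \eqref{H1} and Sobolev's inequality, $\Lambda(0)\le\Lambda_0$ for some $\Lambda_0=\Lambda_0(M_0)$. Until the end of Section 3 we consider a smooth solution on $[0,t]$, with $t\le T\le1$, such that
\begin{equation}\label{boot}
\Lambda\le\Lambda_0+2\quad\text{on }[0,t].
\end{equation}
The constants $C$ depend only on $M_0$, $\delta$, $m$, $\gamma$, $\mu$ and $\lambda$.

Consider a product of factors $\D^\beta W$, $\D^\beta\Ne W$, $\D^\beta\Ne^2U$, $\D^\beta\D_ZW$, $\D^\beta\D_Z^2U$ or $\D^\beta\D_\zeta\sigma$, in which the orders $|\beta|$ add up to at most $m+1$. At most one factor has $|\beta|>m/2$, and all the others are bounded, by \eqref{boot} and $\sqrt\vep\le\ell$. So the $L^2(\Sigma)$ norm of the product is bounded by $C$ times that of one factor. We use this rule without further comment.

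Since $k$ is constant, $[\D^\beta,B_i]=[\D^\beta,b_i]\cdot\nabla_x$ contains no normal derivative. Also $B_i\hat U$ is bounded and $[\Ne,B_i]=\Ne b_i\cdot\nabla_x$. Therefore
\begin{equation}\label{BQ}
\begin{aligned}
|[B_i,\cQ]Y|+|[B_i,\cQ^*]Y|&\le C(|\nabla_xY|+|\Ne Y|),\\
|[D,\cQ^*\cQ]Y|&\le C(|\nabla_xY|+|\Ne Y|+|\Ne\nabla_xY|+|\Ne^2Y|).
\end{aligned}
\end{equation}

\begin{lemma}\label{comm}
Let $L=\cA(\hat U)\Ne\,\cA(\hat U)\Ne$ and $|\beta|\le j\le m$. For each time and each $\zeta$,
\[
|[\D^\beta,L]v|_0\le C\big(|W|_j+|\Ne\hat U|_j+|\Ne^2v|_{j-1}\big).
\]
Moreover $[\D^\beta,L]v=\Ne\cdot g_1+g_2$, where
\[
|g_1|_0+|g_2|_0\le C\big(|W|_j+|\Ne\hat U|_{j-1}\big).
\]
The same holds with $\Ne$ replaced throughout by $\sqrt\vep\,\D_\zeta$.
\end{lemma}

\begin{proof}
Write $Lv=\cA\Ne^2v+\cA\Ne\hat U\,\Ne v$ and use Leibniz' formula. This gives the first bound. Only two kinds of terms fail to satisfy the bound claimed for $g_2$. One is $\cA\,\Ne\D^\beta\hat U\,\Ne v$. The other is $\D^{\beta_1}\cA\,\Ne^2\D^{\beta_2}v$ with $m/2<|\beta_2|<|\beta|$. In both, move one $\Ne$ from the factor of highest order to the front. The remaining factors stay bounded after one application of $\Ne$.
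\end{proof}

\subsection{A relaxation lemma}
For fixed $\zeta$, put $\la f\ra_j^2=\int_0^t|f|_j^2\,ds$.

\begin{lemma}\label{relax}
Let $\mathsf a,\mathsf b\in[0,1]$ be constants with $\mathsf a+\mathsf b\ge1$, and let $j\le m$. Suppose that
\[
\mathsf a\,DY+\mathsf b\,\cA_+Y=R,\qquad |Y|_{n,\infty}\le C .
\]
Fix $\zeta$, and suppose that a function $\omega(s)\ge|W|_j$ satisfies $|R|_i\le C(\mathsf a|Y|_i+\omega)$ for all $i\le j$. Then
\[
\mathsf a\sup_{[0,t]}|Y|_j^2+\la Y\ra_j^2\le C\Big(|Y|_j^2(0)+\int_0^t\omega^2\,ds\Big).
\]
\end{lemma}

\begin{proof}
For $|\beta|\le i$, the commutator $[\D^\beta,D]Y$ is bounded in $L^2(\Sigma)$ by $C(|Y|_i+\omega)$. Likewise $[\D^\beta,\cA_+]Y$ is bounded by $C(|Y|_{i-1}+\omega)$, where $|Y|_{-1}=0$. Apply $\D^\beta$, multiply by $\D^\beta Y$, integrate over $\Sigma$ and sum. Adding a multiple of $\mathsf a|Y|_i^2$ to both sides, and using $\mathsf a+\mathsf b\ge1$ and Young's inequality, we get
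\[
\mathsf a\frac d{ds}|Y|_i^2+C^{-1}|Y|_i^2\le C\big(\mathsf a|Y|_i^2+|Y|_{i-1}^2+\omega^2\big).
\]
Gronwall's lemma and induction on $i$ finish the proof.
\end{proof}

\subsection{A weighted energy identity}
The next lemma uses only \eqref{kin} and bounds for $W$, $\D W$, $k\D_\zeta W$, $\D_\zeta\sigma$, $1/\det b$ and $\|V\|_{W^{1,\infty}}$. By the definition of $a$,
\begin{equation}\label{DV}
D-a_1B_1-a_2B_2=\D_V:=\D_t+V\cdot\nabla_x .
\end{equation}

\begin{lemma}\label{identity}
Let $\dot F_0=\dot v$, $\dot F_1$, $\dot F_2$, $\dot F_3$, $\dot q$ and $\dot h$ be given functions. Put $\dot b_i=\dot F_i'$, $\dot J=\D_\zeta\dot h$, and $s_i=N\cdot\dot F_i-B_i\dot h$ for $i=0,1,2$. Assume that $\dot h=0$ on $\Gamma$. If $k>0$, assume also that $\dot v$, $s_i$ and $a$ vanish on $\Gamma$. Suppose that the $L^2$ norms of
\begin{gather*}
\dot F_j,\quad \dot q,\quad \nabla_x\dot h,\quad B_j\dot F_l-B_l\dot F_j,\quad s_i,\quad B_js_i,\quad
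B_i\dot J+J(\Div_x\dot b_i+c^{-2}B_i\dot q)
\end{gather*}
are at most $\omega(t)$, for $0\le i\le2$ and $0\le j,l\le3$. Define
\begin{gather*}
\varphi_0=\dot v-a_1\dot F_1-a_2\dot F_2,\qquad s=s_0-a_1s_1-a_2s_2,\qquad \varphi=\varphi_0-se_3,\\
\cH=\frac12\int_\Omega\Big(|\varphi_0|^2+\sum_{j=1}^3|\dot F_j|^2-|a_1\dot F_1+a_2\dot F_2|^2+c^{-2}\dot q^2-2s\,\dot v_3\Big)\varrho\,dx\,d\zeta .
\end{gather*}
Then
\[
\Big|\frac{d\cH}{dt}-\Big(\rho\varphi,\ D\dot v-\sum_{j=1}^3B_j\dot F_j+\nabla^h\dot q\Big)\Big|\le C\omega^2 .
\]
\end{lemma}

\begin{proof}
We write $\approx$ for equality up to $O(\omega^2)$, and omit $dx\,d\zeta$. By \eqref{kin}, $\frac d{dt}\int f\varrho=\int(Df)\varrho$, and $B_1,B_2,B_3$ are antisymmetric for the weight $\varrho$. The boundary terms from $B_3$ carry a factor $k$, and they vanish by hypothesis. The derivatives $B_ja$ are bounded.

The first three terms of $\cH$ equal
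\[
\cH_0=\int\Big(\frac12|\dot v|^2+\frac12\sum_j|\dot F_j|^2-\sum_ia_i\dot v\cdot\dot F_i\Big)\varrho .
\]
Replace $D\dot F_j$ by $B_j\dot v$, and note that $\int\varrho\,a_i\dot v\cdot B_i\dot v\approx0$. This gives
\[
\cH_0'\approx\int\varrho\,D\dot v\cdot\varphi_0-\sum_j\int\varrho\,B_j\dot F_j\cdot\dot v .
\]
For $i=1,2$ and $j=1,2,3$,
\[
\int\varrho\,a_i\dot F_i\cdot B_j\dot F_j\approx-\int\varrho\,a_iB_j\dot F_i\cdot\dot F_j\approx-\int\varrho\,a_iB_i\dot F_j\cdot\dot F_j\approx0 .
\]
Thus $\cH_0'\approx\int\varrho\,(D\dot v-\sum B_j\dot F_j)\cdot\varphi_0$. Integration by parts also gives
\[
\int\varrho\,\Big(D\dot v-\sum_jB_j\dot F_j\Big)\cdot se_3\approx\frac d{dt}\int\varrho\,s\,\dot v_3 .
\]

It remains to treat the pressure. By \eqref{DV}, $\varphi\cdot N=\D_V\dot h$, which vanishes on $\Gamma$. Since $\nabla\rho$ is bounded, \eqref{div} gives
\[
(\rho\varphi,\nabla^h\dot q)\approx-\int\rho\,\dot q\,\big(J\Div_x\varphi'+\D_V\dot J+\D_\zeta V\cdot\nabla_x\dot h\big).
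\]
By the last hypothesis and \eqref{DV}, $J\Div_x\varphi'+\D_V\dot J=-Jc^{-2}\D_V\dot q+O(\omega)$ in $L^2$. Hence
\[
(\rho\varphi,\nabla^h\dot q)\approx\int\varrho\,c^{-2}\dot q\,\D_V\dot q\approx\frac12\frac d{dt}\int\varrho\,c^{-2}\dot q^2 .\qedhere
\]
\end{proof}

\section{A priori estimates independent of viscosity and degeneracy}

By \eqref{boot}, $|\D_ta|+|\D_Za|\le C$, and $a=0$ on $\Gamma$. For small $T$ we therefore have $|a|\le\min(1-\delta/2,\,CZ)$. Fix a smooth function $\chi_0$ with $\chi_0(0)=0$ and $\min(r,1)\le\chi_0(r)\le1$. Put $\chi=\chi_0(KZ)$, where the constant $K=K(M_0,\delta)$ is so large that
\begin{equation}\label{chi}
|a|\le(1-\delta/2)\chi .
\end{equation}
Note that $|u|\le C\chi$, that $B_i\chi=0$ for $i\le2$, and that $B_3\chi$, $\Ne\chi$ and $\Ne^2\chi$ are bounded. The energy functional is
\begin{align*}
\fE=1&+\sup_{[0,t]}\big(\|W\|_m+\|\Ne\hat U\|_{m-1}+\|\chi\Ne^2U\|_{m-1}\big)\\
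&+\Big(\int_0^t\big(\|\Ne v\|_m^2+\|\chi\Ne W\|_m^2+\|\D_\zeta\sigma\|_{m-1}^2\big)ds\Big)^{1/2}.
\end{align*}

\begin{proposition}\label{P}
There is $T_0=T_0(M_0,\delta)>0$ such that, if \eqref{boot} holds for some $t\le T_0$, then $\fE\le C$ and $\Lambda\le\Lambda_0+1$ on $[0,t]$.
\end{proposition}

To organize the error terms, we say that a function $f$ is of
\begin{itemize}
\item \emph{type $0$} if $\sup_{[0,t]}\|f\|\le C(1+\sqrt T\,\fE)$;
\item \emph{type I} if $\sup_{[0,t]}\|f\|\le C\fE$;
\item \emph{type II} if $\int_0^t\|f\|^2ds\le C\fE^2$.
\end{itemize}
Each type is contained in the next. Put $\fR=\fE(1+\sqrt T\,\fE)$. The $L^2$ product of functions of types $0$ and I is $O(\fR)$ at each time. The time integral of the product of functions of types I and II is also $O(\fR)$. For functions of time, $f\simeq g$ means that $\int_0^t|f-g|\,ds\le C\fR$.

A function is of type $0$ if it is initially bounded in $L^2$ and its time derivative is of type II. This applies to
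\begin{equation}\label{type0}
\D^\beta W,\quad \Ne\D^\beta U,\quad \chi\Ne\D^\beta W\quad(|\beta|\le m-1),\qquad \chi\Ne^2\D^\beta U\quad(|\beta|\le m-2).
\end{equation}
For $\Ne\D^\beta F_j$ with $j=1,2$, this uses $\D_tF_j=B_jv-u\cdot\nabla_xF_j$ and $|u|\le C\chi$. The other cases are immediate.

\subsection{Tangential derivative estimates}
Fix $|\alpha|=m$ and write $\dot f=\D^\alpha f$. Differentiating \eqref{mom}, we obtain
\begin{equation}\label{lin}
D\dot v-\sum_{j=1}^3B_j\dot F_j+\nabla^h\dot q+\rho^{-1}\cQ^*\cQ\dot v=R_1+R_2 .
\end{equation}
The term $R_1$ collects the commutators with $B_i$ and $\nabla^h$. It is of type II, because $\fE$ controls $\|\D_\zeta\sigma\|_{m-1}$ in $L^2(0,t)$. The term $R_2$ is $-[\D^\alpha,\rho^{-1}\cQ^*\cQ]v$. By Lemma \ref{comm}, $\chi R_2$ is of type II, and $R_2=\Ne\cdot g_1+g_2$ with $g_1,g_2$ of type I.

\begin{lemma}\label{L1}
With $\cH$ as in Lemma \ref{identity},
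\begin{equation}\label{first}
\frac{d\cH}{dt}+(\cQ\dot v,\cQ\dot v)-\sum_{j=1}^2(a_j\cQ\dot F_j,\cQ\dot v)\simeq0 .
\end{equation}
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{identity} with $\omega=C\fE$. Differentiating $F_i\cdot e_3=B_ih$ gives
\[
s_i=\sum_{0<\beta<\alpha}\binom\alpha\beta\,\D^\beta b_i\cdot\D^{\alpha-\beta}\nabla_xh\qquad(i=0,1,2).
\]
This vanishes on $\Gamma$ and involves only derivatives of $U$ of order at most $m-1$. So $s_i$ and $\Ne s_i$ are of type $0$, and $B_js_i$ is of type I; for $j=3$ we use \eqref{trade}. The remaining hypotheses follow by differentiating $B_jF_l=B_lF_j$ and the second identity in \eqref{div}.

Now multiply \eqref{lin} by $\rho\varphi$. The function $\varphi$ is of type I and vanishes on $\Gamma$. By \eqref{chi}, $\Ne\varphi$ is of type II. Hence $(\rho\varphi,R_1+R_2)\simeq0$, after one integration by parts. The viscous term equals $(\cQ\varphi,\cQ\dot v)$, and $\cQ\varphi-\cQ\dot v+\sum a_j\cQ\dot F_j$ is of type I. This proves \eqref{first}.
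\end{proof}

\subsection{Dissipation of the deformation gradient}
Define the displacement $\xi$ by
\[
\xi'=-b\,\dot\phi,\qquad \xi\cdot N=\dot h .
\]
Since $\D(\phi,h)=\cA(U)$, it involves only derivatives of $U$ of order at most $m-1$. So $\xi$ and $\Ne\xi$ are of type $0$, $\D\xi$ and $\chi\Ne^2\xi$ are of type I, and $\chi\Ne\D\xi$ is of type II. We claim that
\begin{equation}\label{xi}
B_i\xi=\dot F_i+r_i\quad(0\le i\le3),\qquad \Div^h\xi=-c^{-2}\dot q+r_4 .
\end{equation}
Here each $r_i$ is a sum of products $\cA\prod_l\D^{\beta_l}W$ with $\sum_l|\beta_l|\le m$ and $|\beta_l|\le m-1$, and $r_0$ involves only $U$.

To see this, let dots stand for such remainders. Differentiating the relations $B_i\phi=\text{const}$ and $B_ih=F_i\cdot e_3$, we find
\[
B_i\dot\phi=-b^{-1}\dot b_i+\cdots,\qquad B_i\dot h=\dot F_i\cdot N+\cdots .
\]
By \eqref{trade}, $B_iU=\cA\,\D W$ for every $i$, so the first part of \eqref{xi} follows. Differentiating $\log J=\log\det\nabla_x\phi-\sigma$ gives $\dot J/J=-\Div_x\xi'-c^{-2}\dot q+\cdots$. The second part of \eqref{xi} now follows from \eqref{div}.

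By \eqref{type0}, $\chi\Ne r_i$ is of type I for all $i$. Since $r_0$ involves only $U$, $\chi\Ne^2r_0$ is also of type I. Set
\[
\Xi=\cQ\xi,\qquad \cM=\cQ^*(\chi^2\Xi),\qquad Y=\chi\cQ^*\Xi .
\]
Then $\cM/\chi$ is of type I, $\cM=0$ on $\Gamma$, and $\cM-\chi Y$ is of type $0$.

\begin{lemma}\label{L2}
We have
\begin{equation}\label{second}
\frac d{dt}\Big[(\dot v,\cM)+\frac12(\rho^{-1}Y,Y)\Big]
+\int_\Omega\chi^2\Big(\sum_{j=1}^3|\cQ\dot F_j|^2-|\cQ\dot v|^2+\frac{\mu'\vep}{c^2}|\nabla^h\dot q|^2\Big)J\,dx\,d\zeta\simeq0 .
\end{equation}
Moreover, at each time,
\begin{equation}\label{cross}
|(\dot v,\cM)-(\chi\varphi_0,Y)|\le C\fR .
\end{equation}
\end{lemma}

\begin{proof}
Multiply \eqref{lin} by $\cM$. The right side contributes $\simeq0$, because $\chi(R_1+R_2)$ is of type II.

\emph{Inertial and elastic terms.} By \eqref{BQ} and \eqref{xi},
\begin{equation}\label{BXi}
B_i\Xi=\cQ\dot F_i+\mathsf e_i,\qquad \chi\mathsf e_i\ \text{ of type I}.
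\end{equation}
Consequently
\[
B_i\cM=\cQ^*\big(\chi^2\cQ\dot F_i+\chi^2\mathsf e_i+2\chi(B_i\chi)\Xi\big)+[B_i,\cQ^*](\chi^2\Xi).
\]
The last term is of type II, by \eqref{BQ}. The argument of $\cQ^*$ vanishes on $\Gamma$, and $\chi\cQ\dot F_i$ is of type II. Hence $(\dot F_i,B_i\cM)\simeq(\chi^2\cQ\dot F_i,\cQ\dot F_i)$ for $0\le i\le3$. Since $B_i\sigma$ is bounded and $\cM$ vanishes on $\Gamma$, we obtain
\[
\Big(D\dot v-\sum_{j}B_j\dot F_j,\cM\Big)\simeq\frac d{dt}(\dot v,\cM)-(\chi^2\cQ\dot v,\cQ\dot v)+\sum_{j}(\chi^2\cQ\dot F_j,\cQ\dot F_j).
\]

\emph{Pressure.} The part $\mu\vep\curl^h(\chi^2\curl^h\xi)$ of $\cM$ is orthogonal to gradients. By \eqref{xi},
\[
(\nabla^h\dot q,\cM)=-\mu'\vep\big(\nabla^h\dot q,\nabla^h(\chi^2\Div^h\xi)\big)\simeq\mu'\vep\,(\chi^2c^{-2}\nabla^h\dot q,\nabla^h\dot q).
\]
Indeed, each error term is the product of $\chi\Ne\dot q$ with a function of type I.

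\emph{Viscosity.} Write $\cM=\chi Y+[\cQ^*,\chi^2]\Xi$. The commutator vanishes on $\Gamma$, and $\Ne([\cQ^*,\chi^2]\Xi)$ is of type I. After one integration by parts, its product with $\rho^{-1}\cQ^*\cQ\dot v$ is $\simeq0$. Next, $\dot v=D\xi-r_0$, so
\[
\chi\cQ^*\cQ\dot v=DY-\chi[D,\cQ^*\cQ]\xi-\chi\cQ^*\cQ r_0 .
\]
The last two terms are of type II, by \eqref{BQ}. Thus
\[
(\rho^{-1}\cQ^*\cQ\dot v,\cM)\simeq\frac12\frac d{dt}(\rho^{-1}Y,Y),
\]
and \eqref{second} is proved.

For \eqref{cross}, it suffices to show that $(a_j\dot F_j,\cM)=O(\fR)$ for $j=1,2$. By \eqref{BXi},
\[
(a_j\dot F_j,\cM)=(\chi^2\cQ(a_j\dot F_j),\Xi)=(\chi^2a_jB_j\Xi,\Xi)+O(\fR),
\]
because $\Xi$ is of type $0$. Integrating by parts in $x$ bounds the first term on the right by $C\|\Xi\|^2\le C\fR$.
\end{proof}

\subsection{Estimate of the energy functional}

\begin{lemma}\label{L3}
If $T$ is small enough, depending only on $M_0$ and $\delta$, then $\fE\le C$.
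\end{lemma}

\begin{proof}
Add one half of \eqref{second} to \eqref{first}. Put $|\Psi|^2=\sum_{j=1}^3|\cQ\dot F_j|^2$. By \eqref{chi} and $\chi\le1$, the dissipation density, without the nonnegative pressure term, is at least
\[
\tfrac12|\cQ\dot v|^2+\tfrac12|\chi\Psi|^2-\big(1-\tfrac\delta2\big)|\cQ\dot v||\chi\Psi|\ge\tfrac\delta4\big(|\cQ\dot v|^2+|\chi\Psi|^2\big).
\]
In the energy, use \eqref{cross} and the fact that $s$ is of type $0$. Up to $O(\fR)$, the energy is the integral against $J\,dx\,d\zeta$ of
\[
\frac\rho2|\varphi_0|^2+\frac\chi2\varphi_0\cdot Y+\frac{|Y|^2}{4\rho}
+\frac\rho2\Big(\sum_{j=1}^3|\dot F_j|^2-|a_1\dot F_1+a_2\dot F_2|^2+\frac{\dot q^2}{c^2}\Big).
\]
The first three terms are at least $\frac\rho8|\varphi_0|^2+\frac1{12\rho}|Y|^2$. The last is positive definite because $|a|\le1-\delta/2$. The initial energy is bounded by \eqref{H1}. Integrating in time, we get
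\begin{equation}\label{main}
\sup_{[0,t]}\big(\|\dot W\|^2+\|Y\|^2\big)+\int_0^t\Big(\|\cQ\dot v\|^2+\sum_j\|\chi\cQ\dot F_j\|^2+\|\chi\Ne\dot\sigma\|^2\Big)ds\le C\fR .
\end{equation}
In passing from $\dot q$ to $\dot\sigma$ we used \eqref{type0}.

For a vector field $X$ that vanishes on $\Gamma$, we have
\[
\|\Ne X\|\le C\|\cQ X\|,\qquad \|\Ne^2X\|\le C\big(\|\cQ^*\cQ X\|+\|\Ne X\|\big).
\]
These are the div--curl identity and the $H^2$ estimate for the Lam\'e system with Dirichlet data, transported from the Eulerian variables. Apply the first to $\dot v$ and $\chi\dot F_j$, and the second to $\chi\xi$. With \eqref{main} this gives
\[
\sup_{[0,t]}\|\chi\Ne^2\xi\|^2+\int_0^t\big(\|\Ne\dot v\|^2+\|\chi\Ne\dot W\|^2\big)ds\le C\fR .
\]
This holds for every $|\alpha|=m$. Now $\D^\alpha(\phi,h)=\cA(U)\xi$, and $U$ is a smooth function of $\D(\phi,h)$. So for $|\beta|=m-1$, the function $\chi\Ne^2\D^\beta U$ is a combination of the functions $\chi\Ne^2\xi$, with bounded coefficients, up to terms of type $0$. The derivatives of lower order are covered by \eqref{type0}.

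Finally, apply Lemma \ref{relax} to \eqref{sigma}, with $\mathsf a=\vep$, $\mathsf b=1$, $j=m-1$ and $\omega=|W|_m+|\Ne v|_m$. Integrating in $\zeta$, we find
\[
\vep\sup_{[0,t]}\|\D_\zeta\sigma\|_{m-1}^2+\int_0^t\|\D_\zeta\sigma\|_{m-1}^2ds
\le C+C\int_0^t\big(\|W\|_m^2+\|\Ne v\|_m^2\big)ds\le C\fR .
\]
All parts of $\fE$ have now been estimated, and $\fE^2\le C\fE(1+\sqrt T\,\fE)$. The lemma follows when $C\sqrt T\le1/2$.
\end{proof}

\subsection{Estimates on the scale of the layer}
Define the uniformly local norms
\[
[f]_j^2=\sup_{Z_0\ge0}\int_{Z_0}^{Z_0+1}\la f\ra_j^2\,dZ .
\]
They satisfy
\[
[f]_j^2\le\ell^{-1}\int_0^t\|f\|_j^2\,ds,\qquad \sup_\zeta\la f\ra_j\le C\big([f]_j+[\D_Zf]_j\big).
\]
By Lemma \ref{L3}, the functions $\sigma$ and $\cY$, and their derivatives $\D_\zeta\sigma$ and $\D_\zeta\cY=(\nabla_x\D_\zeta\sigma,\D^2J)$, are bounded in $L^2(0,t)$ for the norm $\|\cdot\|_{m-2}$. So is $\cR$. Sobolev's inequality in $\zeta$ and the first inequality above give
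\begin{equation}\label{source}
\sup_\zeta\la(\sigma,\cY)\ra_{m-2}+[\D_Z\sigma]_{m-2}+[\ell\cR]_{m-2}\le C .
\end{equation}
Also $|\cS|_j\le C(|W|_j+|\cY|_j+\ell|\cR|_j)$. Thus the source in \eqref{layer} loses no derivative of $W$ in the local norms.

\begin{lemma}\label{L4}
$[W]_{m-2}+[\D_ZU]_{m-3}\le C$.
\end{lemma}

\begin{proof}
Let $j=m-2$ and $\theta=e^{-|Z-Z_0|}$. Put
\[
e(s)=\int\theta\big(|(v,F)|_j^2+\vep'|\D_ZU|_{j-1}^2\big)dZ,\qquad d(s)=\vep'\int\theta\,|\D_Zv|_j^2\,dZ .
\]
Apply $\D^\beta$, $|\beta|\le j$, to \eqref{layer} and to $DF_i=B_iv$. Multiply by $\theta\varrho\,\D^\beta v$ and $\theta\varrho\,\D^\beta F_i$, integrate and add. Since $|B_i\theta|\le\theta$ and $v|_\Gamma=0$, the first-order terms cancel up to $O(e)$. The viscous terms yield at least $C^{-1}d-Ce$. By Lemma \ref{comm} and $\sqrt\vep\,\D_\zeta=\sqrt{\vep'}\,\D_Z$, the viscous commutators contribute at most $C(e+f)^{1/2}(e+d)^{1/2}$, where
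\[
f=\int\theta\big(|\sigma|_j^2+|\D_Z\sigma|_j^2+|\cY|_j^2+\ell^2|\cR|_j^2\big)dZ .
\]
The source contributes at most $C(e+f)$.

For $i=1,2,3$ we have
\begin{equation}\label{transport}
D\D_ZF_i=B_i\D_Zv+\D_Zb_i\cdot\nabla_xv-\D_Zu\cdot\nabla_xF_i .
\end{equation}
Use this for $i=1,2$, and use $|\D_t\D_Zv|_{j-1}\le|\D_Zv|_j$ for the velocity. The time derivative of $\vep'\int\theta|\D_ZU|^2_{j-1}dZ$ is then at most $C(e+f)+C(ed)^{1/2}$.

Altogether, a quantity $\tilde e$ comparable to $e$ satisfies $\tilde e'\le C(\tilde e+f)$. By \eqref{H1} and \eqref{source}, $\tilde e(0)+\int_0^tf\,ds\le C$ uniformly in $Z_0$. Hence
\[
[W]_{m-2}+\sqrt{\vep'}\,[\D_ZU]_{m-3}\le C .
\]
By \eqref{trade}, also $k'[\D_ZU]_{m-3}\le C$. Since $\vep'+k'^2=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{L5}
For $3\le j\le m-3$ and each $\zeta$,
\[
\la\D_ZF_3\ra_{j-1}+\la\D_Z^2U\ra_{j-3}\le C\,\Pi_j,\qquad
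\Pi_j:=1+\la W\ra_j+\la\D_Z\hat U\ra_j+\la\cS\ra_j .
\]
\end{lemma}

\begin{proof}
Let $X=\D_ZF_3$. Equation \eqref{layer}, and equation \eqref{transport} with $i=3$, take the form
\begin{equation}\label{pair}
k'X+\vep'\kappa\varrho^{-1}\D_Z^2v=f_1,\qquad DX-k'\D_Z^2v=X'\cdot\nabla_xv+f_2,
\end{equation}
where $\la f_1\ra_{j-1}+\la f_2\ra_{j-1}\le C\Pi_j$. Eliminating $\D_Z^2v$ gives
\[
\vep'DX+k'^2\varrho\kappa^{-1}X=k'\varrho\kappa^{-1}f_1+\vep'f_2+\vep'X'\cdot\nabla_xv .
\]
Lemma \ref{relax}, with $\mathsf a=\vep'$ and $\mathsf b=k'^2$, yields $\la X\ra_{j-1}\le C\Pi_j$. The two equations \eqref{pair} then bound $\vep'\la\D_Z^2v\ra_{j-2}$ and $k'\la\D_Z^2v\ra_{j-2}$. So $\la\D_Z^2v\ra_{j-2}\le C\Pi_j$.

For $i=1,2$, differentiate \eqref{transport} in $Z$:
\[
D\D_Z^2F_i=\D_Z^2b_i\cdot\nabla_xv+B_i\D_Z^2v-\D_Z^2u\cdot\nabla_xF_i+2\D_Zb_i\cdot\nabla_x\D_Zv-2\D_Zu\cdot\nabla_x\D_ZF_i .
\]
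Lemma \ref{relax}, with $\mathsf a=1$ and $\mathsf b=0$, gives $\la\D_Z^2F_i\ra_{j-3}\le C\Pi_j$.
\end{proof}

\subsection{Proof of Proposition \ref{P}}
By Lemma \ref{L3}, only $\Lambda$ remains to be estimated. Lemma \ref{L4} and \eqref{source} bound $\Pi_{m-3}$ in $L^2(Z_0,Z_0+1)$, uniformly in $Z_0$. Lemma \ref{L5} then gives $[\D_ZW]_{m-4}+[\D_Z^2U]_{m-6}\le C$. By Sobolev's inequality in $Z$,
\[
\sup_\zeta\big(\la W\ra_{m-4}+\la\D_ZU\ra_{m-6}\big)\le C .
\]
Lemma \ref{relax}, applied to \eqref{sigma} for each $\zeta$, now gives $\sup_\zeta\la\D_\zeta\sigma\ra_{m-7}\le C$. Consequently $\sup_\zeta\Pi_{m-8}\le C$, and a second application of Lemma \ref{L5} yields
\[
\sup_\zeta\la f\ra_{m-11}\le C\qquad\text{for }f=W,\ \D_ZW,\ \D_Z^2U,\ \D_\zeta\sigma .
\]
Since $m\ge34$, we have $m-11\ge n+3$. Integrating in time and using $H^2(\Sigma)\subset L^\infty(\Sigma)$, we get, for $s\le t$,
\[
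|f(s)-f(0)|_{n,\infty}\le C\sqrt T\,\sup_\zeta\la f\ra_{n+3}\le C\sqrt T .
\]
The function $1/\det b$ changes by at most $CT$. Hence $\Lambda\le\Lambda_0+C\sqrt T\le\Lambda_0+1$ if $T\le T_0$ is small. \qed

\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{T1}}
For fixed $\vep>0$ we use the classical local theory of \eqref{euler}; see \cite{Va,Q}. Smooth data that are compatible to all orders generate a unique smooth solution. It can be continued as long as $(\rho,v,F)$ is bounded in $W^{1,\infty}$ and $\rho$ is bounded below, since the parabolic estimates for $v$ and the transport estimates for $(\rho,F)$ are then linear in the highest norms. For fixed $\vep$, \eqref{boot} provides these bounds and keeps the material surfaces graphs.

The function $\Lambda$ is continuous and $\Lambda(0)\le\Lambda_0$. By Proposition \ref{P}, it cannot reach the value $\Lambda_0+2$ before time $T_0$. So the solution exists on $[0,T_0]$, and the stated bounds follow from Proposition \ref{P} and \eqref{chi}. \qed

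\subsection{Proof of Theorem \ref{vanishingplaceholder}}\label{vanishingplaceholder}
\emph{Step 1: uniqueness for the inviscid problem.} Let $W$ and $\tilde W$ be admissible solutions with the same data. Suppose that $W$ satisfies $|a|\le1-\delta/2$ for some Lipschitz field $V$ vanishing on $\Gamma$. In this step a dot denotes the difference of the two solutions, and the operators are those of $W$.

Subtracting the equations, we see that
\[
D\dot v-\sum_jB_j\dot F_j+\nabla^h\dot q,\qquad B_j\dot F_l-B_l\dot F_j,\qquad B_i\dot J+J(\Div_x\dot b_i+c^{-2}B_i\dot q)
\]
and $\nabla_x\dot h$ are all $O(|\dot W|)$ pointwise. A direct computation gives $s_i=-\dot b_i\cdot\nabla_x\dot h$. Hence $s_i=O(|\dot W|^2)$ and $B_js_i=O(|\dot W|)$. Lemma \ref{identity} therefore gives $|\cH'|\le C\|\dot W\|^2$. Since $|\dot W|\le Ct$, we have $\cH\ge C^{-1}\|\dot W\|^2$ on a time interval of fixed length. Thus $\dot W=0$ there, and by iteration on $[0,T_0]$.

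The fields $V$ along our sequence have a locally uniformly convergent subsequence. So every limit constructed below satisfies the condition on $a$, and is the only admissible solution with its data. It is therefore enough to prove the convergence statements along subsequences.

\em\em\emph{Step 2: the case $k_0>0$.} Here $\ell$ is bounded below. By Theorem \ref{T1}, $W$ is bounded in $W^{1,\infty}$ and $\nabla^2v$ is bounded. By the Arzel\`a--Ascoli theorem a subsequence converges, and the viscous term tends to zero. The limit is an admissible solution with $v|_\Gamma=0$. This proves (i).

\emph{Step 3: the layer system.} Now let $k_0=0$. The functions $h$, $\sigma$ and $\cY$ are uniformly Lipschitz in $(t,x,\zeta)$. Along a subsequence they converge locally uniformly to $h^e$, $\sigma^e$ and $\cY^e$. For $\zeta_*\ge0$, consider the system in the variables $(t,x,Z)$
\begin{equation}\label{frozen}
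\begin{cases}
Dv-\sum_jB_jF_j-\vartheta\varrho^{-1}\D_Z(\kappa\,\D_Zv)=\cA(W)\,\cY^e(t,x,\zeta_*),\\
DF_j=B_jv,\qquad \sigma=\sigma^e(t,x,\zeta_*).
\end{cases}
\end{equation}
Here $B_3=b_3\cdot\nabla_x+\sqrt{1-\vartheta}\,\D_Z$. The coefficients $\varrho,\kappa,\cA$ are the same functions of $W$ as in \eqref{layer}, with $k=0$. We pose \eqref{frozen} either for $Z\in\mathbb R$, or for $Z>0$ with $v|_{Z=0}=0$.

Bounded Lipschitz solutions with $\D_Z^2v$ and $1/\det b$ bounded are determined by their initial data. To see this, let $\dot W$ be the difference of two of them, $W$ and $\tilde W$. Multiply its equations by $\theta\varrho\,(\dot v,\dot F)$, where $\theta=e^{-|x|-|Z|}$; the factor $e^{-|x|}$ is omitted if $\Sigma=\mathbb T^2$. The first-order terms and the source contribute at most $C\int\theta|\dot W|^2$. The difference of the viscous terms is
\[
\vartheta\varrho^{-1}\D_Z(\kappa\,\D_Z\dot v+\dot\kappa\,\D_Z\tilde v)+O(|\dot W|),\qquad \dot\kappa=O(|\dot W|).
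\]
After integration by parts and Young's inequality, it also contributes at most $C\int\theta|\dot W|^2$. Gronwall's lemma gives $\dot W=0$. The same argument applies to \eqref{prandtl}.

\emph{Step 4: convergence when $k_0=0$.} Let $\zeta_\ell\to\zeta_*$ be any convergent sequence of labels, and consider the functions $W(t,x,\zeta_\ell+\ell Z)$. By Theorem \ref{T1} they are uniformly Lipschitz, with $\D_Z^2v$ bounded, and $\ell\cR\to0$ uniformly. By \eqref{layer}, each of their limit points solves \eqref{frozen}.

Suppose first that $\zeta_\ell/\ell\to\infty$. A limit point is then defined for all $Z\in\mathbb R$, and its initial value $W^{e,\ini}(x,\zeta_*)$ does not depend on $Z$. By uniqueness and translation invariance, the limit point is independent of $Z$ and depends only on $\zeta_*$. We call it $W^e(t,x,\zeta_*)$. Its third column vanishes, since $DF_3=b_3\cdot\nabla_xv$ and $F_3^{e,\ini}=0$. Thus
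\begin{equation}\label{outer}
W(\cdot,\zeta_\ell)\to W^e(\cdot,\zeta_*)\qquad\text{whenever }\zeta_\ell\to\zeta_*\ \text{ and }\ \zeta_\ell/\ell\to\infty .
\end{equation}
By a diagonal argument, \eqref{outer} implies that $W^e$ is continuous up to $\Gamma$, and that $W\to W^e$ locally uniformly in $\{\zeta>0\}$. The relations \eqref{kin} pass to the limit. So does the identity $\cA\cY=-\nabla^hq+\ell\cR$, because $\D_\zeta\sigma$ converges weakly. Hence \eqref{frozen}, for a function independent of $Z$, is the inviscid equation \eqref{mom}. The bounds of Theorem \ref{T1} show that $W^e$ is admissible.

Next take $\zeta_\ell=0$. Then $W(t,x,\ell Z)$ converges to the solution $W^p$ of \eqref{frozen} on $\{Z>0\}$ with $\zeta_*=0$ and initial value $W^{e,\ini}|_\Gamma+W^{b,\ini}$. Since $h|_\Gamma=0$, we have $\D h=O(\zeta)$. By \eqref{kin}, the vertical components of $v$ and $F_j$ are $O(\zeta+k)$, so they vanish in the limit. For the same reason $N\to e_3$, $\kappa\to\mu\rho^e|_\Gamma\det b$, and the horizontal part of $\nabla^hq$ tends to $\nabla_xq^e|_\Gamma$. So $W^p$ solves \eqref{prandtl}. A diagonal argument and \eqref{outer} with $\zeta_*=0$ show that $W^b:=W^p-W^e|_\Gamma$ tends to $0$ as $Z\to\infty$.

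Finally, suppose that \eqref{expansion} fails along a bounded sequence of points with labels $\zeta_\ell$. We may assume that $\zeta_\ell$ converges, and that $\zeta_\ell/\ell$ either converges or tends to $\infty$. The first case contradicts the convergence to $W^p$ and the continuity of $W^e$. The second contradicts \eqref{outer} and the decay of $W^b$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{T3}}
Take $M_0=2$, $\delta=1/2$ and $V=0$, and let $T_0$ be given by Theorem \ref{T1}. Let $0<r\le T_0$ be small. Choose a nonzero function $\psi\ge0$ in $C_c^\infty(0,r)$, and set
\[
v^\ini=-\tau\sin x_1\,\psi(\zeta)\,e_1 .
\]
By Remark \ref{examples}, the hypotheses hold for all $(\vep,k)$ once $\tau>0$ is small.

Extend $\psi$ evenly. With $\vep=k=0$, and with the elastic force written as $\rho\sum_jF_j\cdot\nabla F_j$, the Eulerian system on $\mathbb T^2\times\mathbb R$ is symmetric hyperbolic. For small $\tau$ it has a smooth solution on $[0,T_0]$, which depends smoothly on $\tau$ and is symmetric under reflection in $\Gamma$. Its restriction to $\Omega$ is admissible, so it equals $W^e$.

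The linearized displacement solves $\D_t^2\xi-\Delta_x\xi-\gamma\nabla\Div\xi=0$, and the linearization of $\sigma$ is $-\Div\xi$. Hence $\sigma^e=\tau f(t,\zeta)\cos x_1+O(\tau^2)$, where
\[
f_{tt}-\gamma f_{\zeta\zeta}+(1+\gamma)f=0,\qquad f|_{t=0}=0,\qquad f_t|_{t=0}=\psi .
\]
For small times, the fundamental solution of this Klein--Gordon equation is positive inside the cone $|\zeta|<\sqrt\gamma\,t$. Thus $f(r,0)>0$. For small $\tau$, the function $\sigma^e(r,\cdot,0)$ is therefore not constant.

If $u^e$ vanished on $[0,T_0]\times\Gamma$, then $Db_j=B_ju$ would give $b^e=I$ there. The horizontal part of \eqref{mom} would then give $\nabla_xq^e=0$ on $\Gamma$, a contradiction. So $u^e$ does not vanish identically on the wall.

The upper bound for $\nabla v$ is part of Theorem \ref{T1}. If the lower bound failed, there would be a sequence with $\ell\to0$ and $\D_Zv\to0$ uniformly, and we may assume that $\vep'$ converges along it. The profile $u^p$ of Theorem \ref{T2} would then be independent of $Z$. This is impossible, since $u^p=0$ at $Z=0$ and $u^p\to u^e|_\Gamma\not\equiv0$ as $Z\to\infty$. \qed

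\begin{thebibliography}{99}

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003), 211--223.

\bibitem{CLX} X. Cui, S. Li and F. Xie, Vanishing viscosity limit for compressible magnetohydrodynamics equations with transverse background magnetic field, arXiv:2209.10779.

\bibitem{FR} E. Frieman and M. Rotenberg, On hydromagnetic stability of stationary equilibria, \emph{Rev. Modern Phys.} 32 (1960), 898--902.

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, \emph{Duke Math. J.} 167 (2018), 2531--2631.

\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000), 1067--1091.

\bibitem{GWX} X. Gu, D. Wang and F. Xie, Vanishing viscosity limits of compressible viscoelastic equations in half space, arXiv:2307.08248.

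\bibitem{LWXZ} S. Li, D. Wang, F. Xie and Z. Zhang, Effects of elasticity on the stability of viscoelastic boundary layers, arXiv:2611.20525.

\bibitem{LX} S. Li and F. Xie, Prandtl boundary layer expansion with strong boundary layers for inhomogeneous incompressible magnetohydrodynamics equations in Sobolev framework, arXiv:2306.14387.

\bibitem{LWXY} C.-J. Liu, D. Wang, F. Xie and T. Yang, Magnetic effects on the solvability of 2D MHD boundary layer equations without resistivity in Sobolev spaces, \emph{J. Funct. Anal.} 279 (2020), 108637.

\bibitem{LXY} C.-J. Liu, F. Xie and T. Yang, Justification of Prandtl ansatz for MHD boundary layer, \emph{SIAM J. Math. Anal.} 51 (2019), 2748--2791.

\bibitem{Mae} Y. Maekawa, On the inviscid limit problem of the vorticity equations for viscous incompressible flows in the half-plane, \emph{Comm. Pure Appl. Math.} 67 (2014), 1045--1128.

\bibitem{Q} J. Qian, Initial boundary value problems for the compressible viscoelastic fluid, \emph{J. Differential Equations} 250 (2011), 848--865.

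\bibitem{RW} M. Renardy and X. Wang, Boundary layers for the upper convected Maxwell fluid, \emph{J. Non-Newtonian Fluid Mech.} 189--190 (2012), 14--18.

\bibitem{SC} M. Sammartino and R. E. Caflisch, Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II, \emph{Comm. Math. Phys.} 192 (1998), 433--461 and 463--491.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{Tr} Y. Trakhinin, Existence of compressible current-vortex sheets: variable coefficients linear analysis, \emph{Arch. Ration. Mech. Anal.} 177 (2005), 331--366.

\bibitem{Va} A. Valli, An existence theorem for compressible viscous fluids, \emph{Ann. Mat. Pura Appl.} 130 (1982), 197--213.

\bibitem{WX} D. Wang and F. Xie, Inviscid limit of compressible viscoelastic equations with the no-slip boundary condition, \emph{J. Differential Equations} 353 (2023), 63--113.

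\end{thebibliography}

\end{document}
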